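# Closed formulas and rationality for Jack-deformed Orlov–Scherbin $n$-point functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bychkov, Dunin-Barkowski, Kazarian and Shadrin expressed the $n$-point functions of hypergeometric tau functions in closed form on the spectral curve. We extend their theorem from Schur to Jack functions, for every Jack parameter, weight and genus. We give a finite diagrammatic formula and prove that the stable $n$-point functions are universal rational expressions in a short list of basic functions. For rational spectral data of any degree, we deduce rationality and locate the possible poles of the correlation differentials. In the deformed setting this was previously proved only for curves of degree two.

## 1. Results

### 1.1. Setting

Fix $\alpha>0$ and put
$$b=\sqrt\alpha-1/\sqrt\alpha,\qquad \varepsilon_1=\hbar\sqrt\alpha,\qquad \varepsilon_2=-\hbar/\sqrt\alpha .$$
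Equip $\Lambda=\mathbb C[p_1,p_2,\dots]$ with the Hall form, for which $J_k=k\partial_{p_k}$ is adjoint to $J_{-k}=p_k$ for $k\ge1$. Let $j_\lambda$ be the Jack polynomial with parameter $\alpha$, evaluated at the power sums $\sqrt\alpha\,p_k$ and normalized to length one. The $j_\lambda$ form an orthonormal basis. The box in row $i$ and column $j$ has content $c(\square)=\varepsilon_1(j-1)+\varepsilon_2(i-1)$.

Let $\psi(v)$ and $y(z)=\sum_{k\ge1}s_kz^k\neq0$ be formal series without constant term. Put $G=e^\psi$ and $G_\lambda=\prod_{\square\in\lambda}G(c(\square))$. Define
$$\mathcal Dj_\lambda=G_\lambda j_\lambda,\qquad \Omega=\exp\sum_{k\ge1}\frac{s_kp_k}{k\hbar},\qquad Z=\mathcal D\Omega=\sum_\lambda G_\lambda\, j_\lambda(p)\,j_\lambda(s/\hbar).$$
The $n$-point functions are defined by
$$\sum_{m_1,\dots,m_n\ge1}\frac{\partial^n\log Z}{\partial p_{m_1}\cdots\partial p_{m_n}}\Big|_{p=0}X_1^{m_1}\cdots X_n^{m_n}=\sum_{g\in\frac12\mathbb Z_{\ge0}}\hbar^{2g-2+n}H_{g,n}.\tag{1}$$
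For $b=0$ these are the functions of [1]. In general they generate the weighted double $b$-Hurwitz numbers of Chapuy and Dołęga [6], which count branched coverings by possibly non-orientable surfaces.

As in [1], we use
$$X(z)=\frac{z}{G(y(z))},\qquad Q=1-zy'(z)\psi'(y(z)),\qquad D=X\partial_X=Q^{-1}z\partial_z .$$
We write $X_i,y_i,Q_i,D_i$ for these objects at $z=z_i$. We also write $f^{[k]}=(z\partial_z)^kf$, and $f[t_0,\dots,t_r]$ for the divided difference.

### 1.2. Previous results

**The case $b=0$.** The main theorem of [1] gives a finite sum over graphs for $H_{g,n}$. For $2g-2+n>0$, it expresses $H_{g,n}$ as an explicit constant plus a universal polynomial in $\psi^{(k)}(y_i)$, $y^{[k]}(z_i)$, $Q_i^{-1}$ and $z_j/(z_i-z_j)$.

Later work proved topological recursion for large families of data [2], replaced $\Omega$ by an arbitrary partition function [3, 5], and allowed internal faces [4]. These results rest on the free-fermion description of Schur functions.

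**The case $b\ne0$.** Differential equations characterizing $Z$ are given in [6]. For $y=z$ and rational $G$ there are also $\mathcal W$-algebra constraints [7].

The strongest result on the spectral curve that I know of is due to Chidambaram, Dołęga and Osuga [8]. They prove refined topological recursion, and hence rationality of the correlation differentials, for $y=z$ and four families of weights, and also for maps. They allow internal faces. In all these cases $X$ has degree two. They remark that their strategy applies to other rational weights, but the recursion is not defined in higher degree, and they describe that case as wide open.

### 1.3. A closed formula

A *line* is a word in the letters $\circ$ (leg), $\times$ (cross) and $|$ (bar), of one of the two forms
$$\beta_1|\,\beta_2|\cdots\beta_k|\qquad\text{or}\qquad \beta_1|\,\beta_2|\cdots\beta_k|\,\circ .$$
Here $k\ge0$, and each *block* $\beta_j$ is a nonempty word in $\circ$ and $\times$.

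A *diagram of type $(g,n)$* consists of $n$ numbered lines and a pairing of all their legs. We require that the pairing connect the $n$ lines and that
$$\#\text{legs}+\#\text{crosses}=2g-2+2n.$$
There are finitely many diagrams of each type.

Attach variables $t_1,\dots,t_N$ to the letters in reading order, starting with line 1. For a letter on line $i$ with variable $t$, let $t^-$ be the preceding variable on that line, or $z_i$ if there is none. The weight $\operatorname{wt}(\Gamma)$ of a diagram is the product of the following factors.

- A leg contributes $1/(t-t^-)$.
- A cross contributes $b\,t^-/(t-t^-)^2$.
- A bar closing a block with variables $\tau_1,\dots,\tau_r$ contributes
$$\frac{X_i\;G[y(\tau_1^-),y(\tau_1),\dots,y(\tau_r)]}{G(y(t^-))\;X[t^-,z_i]\;(t-t^-)(t-z_i)}.$$
- A line not ending in a leg contributes $y$ of its last variable, or $y(z_i)$ if it is empty.
- A pair of legs with variables $t,t'$ contributes $tt'/(t-t')^2$.

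Write $\operatorname{Res}_t=\sum_{i=1}^n\operatorname{Res}_{t=z_i}$.

**Theorem A.** *For all $\alpha,\psi,y,g,n$,*
$$D_1\cdots D_nH_{g,n}=\sum_{\Gamma\text{ of type }(g,n)}\operatorname{Res}_{t_N}\cdots\operatorname{Res}_{t_1}\operatorname{wt}(\Gamma).\tag{2}$$

*More generally, let $Z=\mathcal DZ^\vee$, where $Z^\vee$ has constant term $1$ and has an expansion (1) with coefficients $H^\vee_{h,m}$. Put $W^\vee_{h,m}=\prod_j(t_j\partial_{t_j})H^\vee_{h,m}$ and assume $W^\vee_{0,1}=y$. Then (2) holds with the following changes.*

- *The pairing is replaced by a partition of the legs into clusters. A cluster of size $m$ carries a label $h\in\frac12\mathbb Z_{\ge0}$ with $(h,m)\ne(0,1)$.*
- *A cluster contributes $W^\vee_{h,m}$ evaluated at its variables, plus $tt'/(t-t')^2$ if $(h,m)=(0,2)$.*
- *In the definition of the type, $\#\mathrm{legs}$ is replaced by $\sum_{\mathrm{clusters}}(2h-2+2m)$.*

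### 1.4. The functions $H_{g,n}$ themselves

The next theorem removes the derivatives from (2). In particular, no logarithms or other primitives appear in the stable range. Put
$$B(u)=\frac{u^2}{(e^{u\sqrt\alpha}-1)(1-e^{-u/\sqrt\alpha})}=1-\frac b2u+\frac{b^2-1}{12}u^2+\cdots .$$

**Theorem B.** *Let $2g-2+n>0$. There are an integer $d$ and a polynomial $P_{g,n}$ over $\mathbb Q[b]$, both independent of $\psi$ and $y$, such that*
$$H_{g,n}=c_{g,n}+\frac{P_{g,n}\big(\psi^{(k)}(y_i),\ y^{[k]}(z_i),\ z_i/z_j,\ X_i/X_j,\ y_i-y_j\big)}{\Big(\prod_iQ_i\prod_{i\ne j}(1-z_i/z_j)(1-X_i/X_j)(y_i-y_j)\Big)^{d}},$$
*where $k\ge1$ and*
$$c_{g,n}=(-1)^n\,\psi^{(2g-2+n)}(0)\,[u^{2g}]B(u).$$
*Formula (16) below computes this expression in finitely many algebraic steps.*

At $b=0$ the constant is exactly that of [1]. If $y$ and $\psi'$ are rational, as for double $b$-Hurwitz numbers with $\psi(v)=v$ and polynomial $y$, then $H_{g,n}$ is rational in the $z_i,X_i$, and $H_{g,1}$ is rational in $z_1$.

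**Theorem C.** *Let $G$ and $y$ be rational functions of any degrees, and let $2g-2+n>0$. Then $H_{g,n}$ is rational in $z_1,\dots,z_n$. The differential $\omega_{g,n}=d_1\cdots d_nH_{g,n}$ on $(\mathbb P^1)^n$ has poles only on*

- *the divisors $z_i=a$, where $a$ is a ramification point of $X:\mathbb P^1\to\mathbb P^1$;*
- *the closures of the sets $\{X(z_i)=X(z_j),\ z_i\ne z_j\}$.*

No genericity assumption is made. Theorem C covers, for example, non-oriented constellations with any number of colours and double monotone $b$-Hurwitz numbers, with polynomial $y$. We do not treat internal faces or construct a refined topological recursion.

**Example** (not used in the proofs). Solving the system (11) below to first order in $b$ gives
$$\frac{H_{\frac12,2}}b=\frac{1}{y_1-y_2}\Big(\frac{X_1}{X_1-X_2}-\frac{z_1}{z_1-z_2}\Big)+\frac12\sum_{i\ne j}(z_i\partial_{z_i}-1)\Big(\frac{\psi'(y_i)}{Q_i}\frac{z_j}{z_i-z_j}\Big)-\frac{\psi'(0)}2 .$$
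The first term displays the two denominators that are absent at $b=0$.

## 2. The Lax operator

On $\Lambda[w]$, declare the powers of $w$ orthonormal. Let $S$ be multiplication by $w$, let $S^*f=(f(w)-f(0))/w$ be its adjoint, and let $\pi$ set $w=0$. The Nazarov–Sklyanin operator
$$L=\hbar\Big(b\,w\partial_w+\sum_{k\ge1}\big(J_kS^k+J_{-k}S^{*k}\big)\Big)$$
is self-adjoint and preserves total degree. We use the Pieri rule $p_1j_\lambda=\sum_ra_rj_{\lambda+r}$, where $r$ runs over addable boxes, and two published results.

**(NS)** ([9], in the form stated in [10, §2].) The operator $T(v)=\pi(v-L)^{-1}$ on $\Lambda$ satisfies
$$vT(v)\,j_\lambda=\prod_{\square\in\lambda}\frac{(v-c(\square))(v-c(\square)-\varepsilon_1-\varepsilon_2)}{(v-c(\square)-\varepsilon_1)(v-c(\square)-\varepsilon_2)}\;j_\lambda .$$

**(MM)** ([10, main theorem].) The space $\Lambda[w]$ is the orthogonal direct sum of the cyclic spaces $\mathcal H_\lambda=\mathbb C[L]j_\lambda$. On $\mathcal H_\lambda$, the operator $L$ has simple spectrum $\{c(r):r\text{ addable to }\lambda\}$. The map $\pi$ sends each eigenvector in $\mathcal H_\lambda$ to a nonzero multiple of $j_\lambda$.

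The following lemma is Mickler's shift theorem [11]. We include a short proof.

**Lemma 1.** *If $f\in\mathcal H_\lambda$ has eigenvalue $c(r)$, then $Sf\in\mathcal H_{\lambda+r}$.*

*Proof.* The definition of $L$ gives
$$[L,p_1]=\hbar S,\qquad LS=S(L+\hbar b)+\pi LS.\tag{3}$$
The first identity gives $[T(v),p_1]=\hbar\,\pi(v-L)^{-1}S(v-L)^{-1}$. The second gives $\pi(v-L)^{-1}S=T(v)\,\pi LS\,(v-L-\hbar b)^{-1}$. Hence, on $\Lambda$,
$$p_1-T(v)^{-1}p_1T(v)=\hbar\,\pi LS\,(v-L-\hbar b)^{-1}(v-L)^{-1}.$$
Write $j_\lambda=\sum_rf_r$ as a sum of eigenvectors, all nonzero by cyclicity. Apply the last identity to $j_\lambda$ and use (NS):
$$\sum_r\frac{\hbar^2a_r\,j_{\lambda+r}}{(v-c(r))(v-c(r)-\hbar b)}=\sum_r\frac{\hbar\,\pi LSf_r}{(v-c(r))(v-c(r)-\hbar b)}.$$
These functions of $v$ are linearly independent, so $\pi LSf_r=\hbar a_rj_{\lambda+r}$. By (3), $(L-c(r)-\hbar b)Sf_r\in\mathcal H_{\lambda+r}$. A nonzero component of $Sf_r$ in any other $\mathcal H_\mu$ would therefore be an eigenvector killed by $\pi$. This contradicts (MM). ∎

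Let $\widetilde{\mathcal D}$ act on $\mathcal H_\lambda$ by the scalar $G_\lambda$. It is self-adjoint, commutes with $L$ and $\pi$, and restricts to $\mathcal D$ on $\Lambda$. Lemma 1 and its adjoint give
$$\widetilde{\mathcal D}S=S\,G(L)\,\widetilde{\mathcal D},\qquad S^*\widetilde{\mathcal D}=\widetilde{\mathcal D}\,G(L)\,S^*.\tag{4}$$
The resulting formulas for the conjugates of $J_{\pm m}$ by $\mathcal D$ are a form of the decomposition equations of [6].

## 3. Proof of Theorem A

We combine (4) with the kernel method and Wick's theorem. Wick expansions of powers of $L$ were used earlier by Moll [12].

We prove the general version. Write $Z^\vee=\Omega Z'$, so that $Z'$ contains no negative powers of $\hbar$. Let $\langle0|$ denote evaluation at $p=0$.

**Step 1: conjugation.** On $\Lambda$ we have $\pi L=0$ and $\hbar J_m=\pi S^{*m}L$ for $m\ge1$. By (4),
$$\mathcal D^{-1}\hbar J_m\mathcal D=\pi\,(G(L)S^*)^mL .$$
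Also $\Omega^{-1}L\Omega=y+L$, where $y$ denotes multiplication by $y(w)$. Since $\langle0|\mathcal D=\langle0|\Omega=\langle0|$, we obtain
$$\langle0|\prod_{i=1}^n\Big(\sum_{m\ge1}X_i^m\hbar J_m\Big)Z=\langle0|\,\ell_{X_1}(y+L)\cdots\ell_{X_n}(y+L)\,Z',\tag{5}$$
where
$$\ell_X=\sum_{m\ge0}X^m\,\pi\,\big(G(y+L)S^*\big)^m.$$
The map $\ell_X$ is the identity on series independent of $w$, and
$$\ell_X\big(S-XG(y+L)\big)=0.\tag{6}$$

**Step 2: summation over $m$.** Set $X=X(z)$ and define
$$\mathcal Rf(w)=\frac{f(w)-f(z)}{w-XG(y(w))}=\frac{f[w,z]}{G(y(w))\,X[w,z]}.$$
The last denominator is an invertible power series. Put $\Delta=G(y+L)-G(y)$. Applying $\ell_X$ to $f=f(z)+(w-XG(y))\mathcal Rf$ and using (6) gives $\ell_Xf=f(z)+X\ell_X\Delta\mathcal Rf$. Since $\Delta=O(\hbar)$, iteration gives
$$\ell_X=\sum_{k\ge0}\operatorname{ev}_{w=z}\,(X\Delta\mathcal R)^k.\tag{7}$$

**Step 3: kernels.** Put $J(t)=\sum_{k\ne0}J_kt^k$. Expanding in $|w|,|z|<|t|$, we have
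$$Lf(w)=\hbar\,[t^{-1}]\Big(\frac{J(t)}{t-w}+\frac{bw}{(t-w)^2}\Big)f(t),\qquad f[w,z]=[t^{-1}]\frac{f(t)}{(t-w)(t-z)}.\tag{8}$$

The part of $(y+L)^m$ containing $r$ factors $L$ is $\sum y^{m_0}Ly^{m_1}\cdots Ly^{m_r}$, summed over $m_0+\dots+m_r=m-r$. The corresponding sum $\sum v_0^{m_0}\cdots v_r^{m_r}$ is the divided difference of $v^m$ at $v_0,\dots,v_r$. Thus the part of $\Delta$ with $r$ factors $L$ is a chain of $r$ kernels (8), multiplied by $G[y(w),y(\tau_1),\dots,y(\tau_r)]$.

Consequently the terms of $\ell_X(y+L)$ are indexed by lines. Each factor $X\Delta\mathcal R$ gives a block and a bar. The final factor $y+L$ gives either the terminal $y$ or a terminal leg. The weights are those of §1.3, with an additional $\hbar$ at each cross and $\hbar J(t)$ at each leg.

**Step 4: Wick's theorem.** Evaluate $\langle0|\prod_{\text{legs}}\hbar J(t)\,Z'$ by moving the multiplication operators to the left. A commutator between two legs $t,t'$, in this order, gives
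$$\hbar^2\sum_{k\ge1}k(t/t')^k=\hbar^2\frac{tt'}{(t-t')^2}.$$
The remaining derivatives act on $Z'$. They give a sum over set partitions, in which a part of size $m$ contributes $\sum_h\hbar^{2h-2+2m}W^\vee_{h,m}$, with $(h,m)\ne(0,1)$.

So (5) is the sum, over possibly disconnected diagrams, of the coefficient of $t_1^{-1}\cdots t_N^{-1}$ in the weight, times the corresponding power of $\hbar$. The weight is expanded in the region $|z_i|<|t_1|<\dots<|t_N|$.

These coefficients factor over connected components. By the moment–cumulant relation, the connected diagrams therefore sum to $\hbar^nD_1\cdots D_n$ applied to the left side of (1). A connected diagram has order at least $2n-2$ in $\hbar$, which also justifies the expansion (1).

If the data are polynomials, the coefficient is an integral over small nested circles. Integrate over $t_1$, then $t_2$, and so on. At each stage the only enclosed poles are at $z_1,\dots,z_n$. This proves (2) for polynomial data.

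After multiplication by a fixed power of $\prod_{i<j}(z_i-z_j)(X_i-X_j)(y_i-y_j)$, both sides of (2) are power series. Each coefficient depends on finitely many coefficients of the data, so (2) holds for formal data too. ∎

## 4. Proof of Theorem B

We compute the variations of $H_{g,n}$ with respect to $y$ and $\psi$, and then apply Euler's identity. Deformation arguments were used by Kazarian at $b=0$; see [1, §1.4].

Throughout, the $s_k$ and the coefficients of $\psi$ are indeterminates. Derivatives with respect to them are taken at fixed $X_i$.

### 4.1. A closed system

The function $Z$ is symmetric in $p$ and $s/\hbar$. In this section $L$ acts on the variables $s/\hbar$:
$$L=y(S^*)+\hbar b\,w\partial_w+\hbar^2\nabla,\qquad \nabla=\sum_{k\ge1}kw^k\partial_{s_k}.$$
Pair series in $w$ with series in $t$ by $\langle u,f\rangle=\sum_k([w^k]u)([t^k]f)$. Then $\langle S^*u,f\rangle=\langle u,tf\rangle$ and $\pi u=\langle u,1\rangle$.

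**Lemma 2.** *Put $U_m=(SG(L))^mZ$. Then*
$$\hbar m\,\partial_{p_m}Z=\langle U_m,y\rangle,\qquad \hbar\nabla Z=\sum_{m\ge1}p_mU_m.\tag{9}$$

*Proof.* Consider the operators $\mathcal D_{km}=\pi S^{*k}\widetilde{\mathcal D}S^m$ on $\Lambda$. The adjoint of $\mathcal D_{km}$ is $\mathcal D_{mk}$. On the Cauchy kernel $\Omega$, an operator in $p$ acts as its adjoint in $s/\hbar$. Hence (4) gives
$$[w^k]U_m=\mathcal D^{(s)}_{km}\Omega=\mathcal D^{(p)}_{mk}\Omega .$$
Since $\hbar J_{-m}=\pi LS^m$ on $\Lambda$, we also have
$$\mathcal DJ_{-m}=\sum_{k\ge1}J_{-k}\mathcal D_{km}.\tag{10}$$
Apply (10) to $\Omega$, first in the variables $s/\hbar$ and then in the variables $p$. This gives the two identities. ∎

Take commuting variables $\theta_1,\dots,\theta_n$ with $\theta_i^2=0$, and put $\theta=\sum_i\theta_i$. Substitute $p_m=\hbar^{-1}\sum_i\theta_iX_i^m$, and set
$$F=\hbar^2\log Z,\qquad u_i=Z^{-1}\sum_{m\ge0}X_i^mU_m,\qquad \bar L=Z^{-1}LZ=L+(\nabla F).$$
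Then $H_{g,n}=[\hbar^{2g}\theta_1\cdots\theta_n]F$. The definition of $u_i$ and Lemma 2 give
$$u_i=1+X_i\,w\,G(\bar L)u_i,\qquad \nabla F=\sum_j\theta_j(u_j-1),\qquad D_iF=\theta_i\langle u_i,y\rangle.\tag{11}$$
In particular,
$$\bar L=y(S^*)+V,\qquad V=\hbar b\,w\partial_w+\hbar^2\nabla+\sum_j\theta_j(u_j-1).$$

These equations determine the $u_i$ by induction on the degree in $X$. Their coefficients are polynomial in $b$ and $w$ and contain no negative powers of $\hbar$. We may therefore treat $b$ as an indeterminate.

The scaling $(y,\psi)\mapsto(\lambda y,\psi(\cdot/\lambda))$ fixes $X(z)$. It defines a *weight*, for which $y^{[k]}$ has weight $1$ and $\psi^{(k)}$ has weight $-k$. Give $\hbar$, $\theta_i$ and $v$ weight $1$. By (11), $u_i$ has weight $0$ and $F$ has weight $2$. So $H_{g,n}$ has weight $2-2g-n$.

### 4.2. Solving the system

Let $\mathcal A$ be the $\mathbb Q[b]$-algebra generated by the *coordinates*
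$$z_i,\qquad X_i,\qquad y^{[k]}(z_i)\ \ (k\ge0),\qquad \psi^{(k)}(y_i)\ \ (k\ge1),$$
together with the inverses of $z_i$, $X_i$, $Q_i$, $z_i-z_j$, $X_i-X_j$ and $y_i-y_j$. It is stable under every $D_l$.

**Lemma 3.** *The coordinates are algebraically independent. An element of $\mathcal A$ killed by all $D_l$ lies in $\mathbb Q[b]$. In particular, it vanishes if it is homogeneous of nonzero weight.*

*Proof.* By Hermite interpolation, generic values of finitely many coordinates are attained by some polynomials $y,G$ with $y(0)=0$ and $G(0)=1$. This proves independence.

Two generic sets of values can even be attained by the same pair $y,G$, at two different $n$-tuples of points. For this pair, an element killed by all $D_l$ is a constant rational function of the $z_i$. It therefore takes the same value on both sets. ∎

Put
$$e_{i,k}=(z_i\partial_{z_i})^k\frac1{1-z_iw},\qquad\text{so that}\qquad\langle e_{i,k},f\rangle=f^{[k]}(z_i).$$
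Let $M$ be the free $\mathcal A$-module spanned by the $e_{i,k}$ with $k\ge0$. Let $M'$ be the submodule spanned by those with $k\ge1$. By partial fractions, $M$ is closed under products and under $w\partial_w$.

At fixed $X_i$, a variation $(\delta y,\delta\psi)$ moves $z_i$ by
$$\delta\log z_i=\big(\psi'(y_i)\,\delta y(z_i)+\delta\psi(y_i)\big)/Q_i .$$
The chain rule then gives:

**(∗)** The variation of an element of $\mathcal A$ is a finite $\mathcal A$-linear combination of the $(\delta y)^{[k]}(z_i)$ and $(\delta\psi)^{(k)}(y_i)$, with $k\ge0$.

For the derivation $\nabla$ we have $\delta y(z_i)=e_{i,1}$. Hence $\nabla\mathcal A\subset M'$ and $\nabla M\subset M$.

Below, a series in $\hbar$ and the $\theta_i$ is said to lie in a module if all its coefficients do.

**Lemma 4.** *Each $u_i$ lies in $M$ and has leading term $e_{i,0}$. Consequently each $D_iF$ lies in $\mathcal A$.*

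*Proof.* Adjoin $v$ and all $(v-y_j)^{-1}$ to $\mathcal A$, and extend $M$ accordingly. The resolvent $R_v=(v-y(S^*))^{-1}$ preserves the extended module, because $\langle R_vm,f\rangle=\langle m,f/(v-y)\rangle$. We use the expansions
$$(v-\bar L)^{-1}=\sum_{r\ge0}R_v(VR_v)^r,\qquad G(\bar L)m=\sum_j\operatorname{Res}_{v=y_j}G(v)(v-\bar L)^{-1}m.\tag{12}$$
The second holds for $m\in M$ to any order in $(\hbar,\theta_j)$ to which $\sum_j\theta_ju_j$ is known to lie in $M$. For polynomial $G$ it is the residue theorem. The general case follows by $z$-adic convergence.

The first equation of (11) is equivalent to $\pi u_i=1$ together with
$$\big(S^*-X_iG(y(S^*))\big)u_i=X_i\big(G(\bar L)-G(y(S^*))\big)u_i.\tag{13}$$
We argue by induction on the total order $q$ in $(\hbar,\theta_j)$. Since $V$ has positive order, the part $m$ of order $q$ on the right involves only terms of the $u_j$ of lower order. By (12), it lies in $M$. Here we use that $G^{(k)}(y_j)$ is $z_j/X_j$ times a polynomial in the $\psi^{(l)}(y_j)$.

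The part $u$ of order $q$ of $u_i$ thus solves $(S^*-X_iG(y(S^*)))u=m$ with $\pi u=\delta_{q,0}$. The solution is unique, since $u=X_iwG(y(S^*))u$ forces $u=0$ by considering the order in $X$. It is given by
$$\langle u,f\rangle=\delta_{q,0}f(z_i)+\Big\langle m,\ \frac{f(t)-f(z_i)}{t-X_iG(y(t))}\Big\rangle .$$
The denominator has a simple zero at $t=z_i$, with derivative $Q_i$. At $t=z_j$, for $j\ne i$, its value is $z_j(1-X_i/X_j)$. Both are units of $\mathcal A$, so $u\in M$. ∎

### 4.3. Variation of $y$

Let $\delta y=t\sigma'(t)$ with $\sigma(0)=0$. By (11),
$$\delta F=\langle\nabla F,\sigma\rangle=\Big\langle\sum_j\theta_ju_j,\ \sigma\Big\rangle.\tag{14}$$

**Lemma 5.** *The coefficient of $e_{i,0}$ in $\sum_j\theta_ju_j$ is $\theta_i$.*

*Proof.* We have $D_l\sum_j\theta_ju_j=\nabla D_lF\in M'$, and $D_le_{i,k}\in M'$. So the coefficient in question is killed by all $D_l$. Its term at $\hbar^{2g}\prod_{j\in I}\theta_j$, where $I\ne\varnothing$, has weight $1-2g-|I|$. By Lemma 3 this term vanishes unless $g=0$ and $|I|=1$. Lemma 4 gives the remaining term. ∎

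Thus the undifferentiated primitive $\sigma(z_i)$ enters (14) only through $H_{0,1}$.

### 4.4. Variation of $\psi$

Let $\delta\psi=\Psi'$ with $\Psi=O(v^2)$, and choose $\varphi$ with $\varphi'=B(\hbar\partial_v)\Psi$. We first take $\Psi$ polynomial. The result extends to series by linearity.

Note that $[v^{-1}]\varphi'(v)\log(1-a/v)=\varphi(0)-\varphi(a)$. By (NS), the operator $[v^{-1}]\varphi'(v)\log(vT(v))$ therefore acts on $j_\lambda$ by
$$\sum_{\square\in\lambda}\big((e^{\varepsilon_1\partial}-1)(1-e^{\varepsilon_2\partial})\varphi\big)(c(\square))=\hbar^2\sum_{\square\in\lambda}\delta\psi(c(\square)).$$
Conjugating by $Z$ gives
$$\delta F=[v^{-1}]\,\varphi'(v)\log\big(v\bar T(v)\big)\cdot1,\qquad \bar T(v)=\pi(v-\bar L)^{-1}.$$

On series independent of $w$ we have $\bar L=A-\theta$, where $A=\hbar^2\nabla+\sum_j\theta_ju_j$. Applying $\pi(v-\bar L)^{-1}$ to the identity $v-\bar L=(v+\theta)-A$ yields
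$$v\bar T(v)=(1+\theta/v)^{-1}(1+C(v)),\qquad C(v)=\pi(v-\bar L)^{-1}A .$$
Define
$$K(v)=\sum_{r\ge1}\frac{(-1)^{r-1}}r\,C(v)^r\cdot1 .$$
The operator $C(v)$ has positive order in $(\hbar,\theta_j)$. By Lemma 4 and (12), each coefficient of $K$ is a rational function of $v$ over $\mathcal A$, with poles only at the $y_i$. The leading term of $K$ is $\sum_i\theta_i/(v-y_i)$. Since $\theta$ commutes with all the operators, we obtain
$$\delta F=\varphi(-\theta)-\varphi(0)+\sum_i\operatorname{Res}_{v=y_i}\varphi'(v)K(v).\tag{15}$$

**Lemma 6.** $\operatorname{Res}_{v=y_i}K(v)=\theta_i$.

*Proof.* Call this residue $\rho_i$. The right side of (15) is a constant, plus $\sum_i\rho_i\Psi(y_i)$, plus a combination of the $\Psi^{(k)}(y_i)$ with $k\ge1$. By Lemma 4 and (∗), $D_l\delta F=\delta D_lF$ involves only the $\Psi^{(k)}(y_i)$ with $k\geq1$.

The $y_i$ are distinct and nonzero, so the functionals $\Psi\mapsto\Psi^{(k)}(y_i)$ on $v^2\mathbb Q[v]$ are linearly independent over $\mathcal A$. Hence $D_l\rho_i=0$ for all $l$. Since $\rho_i$ has weight $1$, we conclude as in Lemma 5. ∎

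### 4.5. Euler's identity

Now choose $t\sigma'=y$ and $\Psi'=v\psi'$. The infinitesimal scaling is $\delta y=y$, $\delta\psi=-v\psi'$, and it multiplies $H_{g,n}$ by $2-2g-n$. Moreover,
$$[\hbar^{2g}\theta_1\cdots\theta_n]\,\varphi(-\theta)=(-1)^n\,\Psi^{(2g-1+n)}(0)\,[u^{2g}]B(u)=(2g-2+n)\,c_{g,n}.$$
For $2g-2+n>0$, equations (14) and (15) therefore give
$$H_{g,n}=c_{g,n}+\frac{[\hbar^{2g}\theta_1\cdots\theta_n]}{2g-2+n}\sum_{i=1}^n\Big(\operatorname{Res}_{v=y_i}K(v)\,B(\hbar\partial_v)\Psi(v)-\theta_i\langle u_i,\sigma\rangle\Big).\tag{16}$$
By Lemmas 5 and 6, only derivatives of $\sigma$ and $\Psi$ of positive order occur in this coefficient. Hence $H_{g,n}-c_{g,n}\in\mathcal A$.

It remains to show that only ratios and differences of the $z_i,X_i,y_i$ occur. Consider three families of substitutions, applied simultaneously for all $i$ and fixing the other coordinates:
$$(z_i,w)\mapsto(\lambda z_i,w/\lambda),\qquad X_i\mapsto\mu X_i,\qquad (y_i,v)\mapsto(y_i+a,v+a).$$
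They fix the $e_{i,k}$ and commute with $D_l$, $\nabla$, $w\partial_w$ and $R_v$. Both $S^*$ and the coefficients $X_iG^{(k)}(y_j)$ are multiplied by $\lambda$ under the first substitution and are fixed by the other two.

So the substitutions preserve (13), and by uniqueness they fix the $u_i$. The pairing $\langle u_l,y\rangle$ changes only by $a\langle u_l,1\rangle=a$. Thus $D_lH_{g,n}$ is invariant for $(g,n)\ne(0,1)$.

Apply the infinitesimal generator of any of these substitutions to $H_{g,n}-c_{g,n}$. The result is killed by all $D_l$ and has negative weight, so it vanishes by Lemma 3. The invariant elements of $\mathcal A$ are exactly the fractions described in Theorem B. Their denominators remain nonzero under every specialization with $y\ne0$. ∎

## 5. Proof of Theorem C

Rationality follows from Theorem B. To locate the poles, we repeat the expansion of Section 3 in a form adapted to the poles of $y$ and $G$.

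Call a finite set $E\subset\mathbb P^1\setminus\{0\}$ *good* if $X$ is injective on $E$ and unramified at its points. Fix such a set. Call a rational function of several variables *regular* if it is holomorphic at every point whose coordinates all lie in $E$.

**Claim.** For $(g,n)\ne(0,1)$, the function $W_{g,n}=D_1\cdots D_nH_{g,n}$ is regular.

**Step 1: a new expansion of $\ell_X$.** Choose $v_0\in\mathbb C^*\setminus y(E)$ and $x_0\in\mathbb C^*\setminus X(E)$. The functions
$$\eta=\frac1{y-v_0},\qquad \xi=\frac1{X-x_0}$$
are regular, and so is $X\xi$. Write $G(v)$ as a ratio $G_1/G_2$ of coprime polynomials in $1/(v-v_0)$. Put
$$\hat\eta=(y+L-v_0)^{-1}=\sum_{r\ge0}(-1)^r\eta(L\eta)^r .$$
Equation (6) implies $\ell_{X(z)}\Phi=0$, where
$$\Phi=\xi(z)\big(SG_2(\hat\eta)-X(z)G_1(\hat\eta)\big).$$

Write $\Phi=\Phi_0+\Phi'$, where $\Phi_0$ is the part containing no $L$. Then $\Phi_0$ is multiplication by
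$$\kappa(w)\big(\xi(z)-\xi(w)\big),\qquad \kappa=G_1(\eta)(X-x_0)=wG_2(\eta)-x_0G_1(\eta).$$
The function $\kappa$ has no zero on $E$. Where $G_1(\eta)\ne0$, this follows from the first expression. Where $G_1(\eta)=0$, it follows from the second and from coprimality.

Near $E\times E$, the function $\xi(z)-\xi(w)$ vanishes only on the diagonal, and only to first order, because $E$ is good. Therefore
$$\mathcal R'f(w)=\frac{f(w)-f(z)}{\kappa(w)(\xi(z)-\xi(w))}$$
preserves regularity. It also acts on power series at the origin, since $\kappa(0)\xi'(0)\ne0$. Exactly as in (7),
$$\ell_{X(z)}=\sum_{k\ge0}\operatorname{ev}_{w=z}(-\Phi'\mathcal R')^k.\tag{17}$$
Each term of $\Phi'$ is a regular function of $z$ times a word
$$S^{\epsilon}\,\eta^{a_0}L\,\eta^{a_1}\cdots L\,\eta^{a_r},\qquad \epsilon\in\{0,1\},\quad r\ge1,\quad a_j\ge1.\tag{18}$$

**Step 2: the operators $L$.** Insert (17) into (5), with $Z'=1$, and apply Wick's theorem. Each $L$ either becomes $\hbar b\,w\partial_w$ or is paired with another $L$. A pair contributes $\hbar^2\sum_kk$, with $S^k$ in the left position and $S^{*k}$ in the right position. As before, $W_{g,n}$ is a finite sum of connected terms.

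We perform the sum over $k$ using
$$\sum_{k\ge1}kt^kS^{*k}f=t\partial_t\,\frac{t\,(f(t)-f(w))}{t-w}.$$
Here a new variable $t$ is introduced at the right member of the pair. It is carried along as a parameter and set equal to $w$ at the left member.

Write every $L$ as $w^{-1}(wL)$. In each pair, move the factor $w=t$ of the left member to the right member. Up to constants, each $wL$ is then one of the operations
$$f\mapsto w^2\partial_wf,\qquad f\mapsto t^2\partial_t\frac{f(t)-f(w)}{w^{-1}-t^{-1}},\qquad f\mapsto f|_{t=w}.$$
In the coordinate $1/w$ on $\mathbb P^1\setminus\{0\}$, these are built from derivatives, divided differences and restrictions. They therefore preserve regularity. The remaining factors $w^{-1}$ are regular, and the first one in each word (18) absorbs $S^\epsilon$.

**Step 3: the terminal factor $y$.** The only factor not yet covered is $y(w)$ in $\ell_{X(z)}(y+L)$. If $k=0$ in (17), it gives an empty line, which occurs in a connected term only for $(g,n)=(0,1)$.

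If $k\ge1$, the leftmost word (18) supplies a factor $\eta(z)$ upon evaluation at $w=z$. The rightmost word ends in $\eta(w)$. So $y$ occurs only through
$$\eta(z)\,\eta(w)\,\mathcal R'y=-\mathcal R'\eta,$$
which is regular. This proves the Claim.

**Step 4: conclusion.** Let $Y\subset(\mathbb P^1)^n$ be an irreducible divisor not contained in the sets listed in Theorem C. If $Y=\{z_i=0\}$, it is not a pole of $\omega_{g,n}$, because $H_{g,n}$ is holomorphic at the origin.

Otherwise, the coordinates of a generic point of $Y$ form a good set. By the Claim, $W_{g,n}$ has no pole along $Y$. Thus
$$\omega_{g,n}=W_{g,n}\prod_i\frac{dX_i}{X_i}$$
can have a pole along $Y$ only if $Y=\{z_i=a\}$, and that pole is simple. But $\omega_{g,n}$ is the $z_i$-differential of a rational expression, so it has no simple pole in $z_i$. ∎
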